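# Boundary smoothness of weighted Hessian eigenfunctions without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the eigenfunction of the 2-Hessian operator, with or without the weight $|x|^{4s}$, is $C^\infty$ up to the boundary of every smooth bounded domain whose boundary has positive mean curvature. These are all the smooth domains covered by the existence theory. For general $k$ we prove smoothness at every boundary point with at least $k$ nonzero principal curvatures.

## 1. Introduction

Let $\sigma_k(H)$ be the $k$-th elementary symmetric function of the eigenvalues of a symmetric matrix $H$, and let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. A smooth bounded domain $\Omega\subset\mathbb R^n$ is *strictly $(k-1)$-convex* if the second fundamental form of $\partial\Omega$ lies in $\Gamma_{k-1}$. On such a domain, with $0\in\Omega$, consider
$$\sigma_k(D^2u)=\big(\lambda|x|^{2s}|u|\big)^k\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$

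### Known results

For $s>-\min(1,n/2k)$, He and Huang [HH, Theorem 1.1] proved that (1.1) has a unique eigenvalue and, up to scaling, a unique negative admissible eigenfunction $\varphi_1$. The case $s=0$ is due to Lions [L] for $k=n$ and to Wang [W] in general. The eigenfunction is smooth in $\Omega\setminus\{0\}$, but at $\partial\Omega$ these theorems give only $C^{1,1}$ regularity.

For $k=n$, boundary smoothness was proved by Hong, Huang and Wang [HHW] in the plane, and by Le and Savin [LS] in all dimensions. He and Huang list the case $1<k<n$ as open, even for $s=0$.

The best result on that case is due to Qiu and Yan [QY]. They prove smoothness for $s=0$ when $\Omega$ is **uniformly convex**, by showing that the linearized operator is uniformly elliptic. They also show that their conclusion of smoothness together with uniform ellipticity is false for $k=2$ on the mean convex domain $\{x_1^2+x_2^4+x_3^2<1\}$.

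### New results

**Theorem 1.** Let $2\le k<n$, and let $\Omega$ be smooth, bounded and strictly $(k-1)$-convex. Let $u\in C(\overline\Omega)$ be negative in $\Omega$ and zero on $\partial\Omega$. Suppose that, for some neighbourhood $O$ of $\partial\Omega$ and some positive $\omega\in C^\infty(O)$, we have $u\in C^{1,1}(\overline\Omega\cap O)\cap C^\infty(\Omega\cap O)$ and
$$D^2u\in\Gamma_k,\qquad \sigma_k(D^2u)=\omega(x)(-u)^k\qquad\text{in }\Omega\cap O.$$

**(a)** If $k=2$, then $u$ is $C^\infty$ up to the whole of $\partial\Omega$.

**(b)** For every $k$, $u$ is $C^\infty$ up to the open subset of $\partial\Omega$ where at least $k$ principal curvatures are nonzero.

**Corollary 2.** Let $s>-\min(1,n/2k)$. Suppose that $k=2$, or that $\partial\Omega$ has at least $k$ nonzero principal curvatures at every point. Then $\varphi_1\in C^\infty(\overline\Omega\setminus\{0\})$. If $s=0$, then $\varphi_1\in C^\infty(\overline\Omega)$.

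Part (a) settles the boundary smoothness problem for $k=2$. With [LS], it therefore settles the problem for every $k$ in $\mathbb R^3$. It covers the example above, mean convex solid tori, and domains with cylindrical pieces.

Part (b) contains the smoothness theorem of [QY] and covers all strictly $k$-convex domains. Every boundary point has at least $k-1$ nonzero curvatures. For $3\le k<n$, the points with exactly $k-1$ are not treated here.

### Method and quoted results

Section 2 proves a small perturbation theorem for equations whose ellipticity degenerates at the boundary. Section 3 shows that the normal derivative of $u$ is semiconcave and deduces (b). Section 4 treats the remaining points for $k=2$. There we blow up a partial Legendre transform at an anisotropic scale, show that the limit does not depend on the Legendre variable, and apply Section 2.

Several tools come from earlier work. The rotation fields are from [ITW]. The energy estimate follows Kohn–Nirenberg [KN] and Oleinik [OR]. Partial Legendre transforms are used for degenerate Monge–Ampère equations in [G, LS]. The quadratic models in Section 3, and the use of Savin's theorem through a monotone extension, also appear in [QY].

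Besides linear elliptic theory and the standard properties of $\Gamma_k$, we use two theorems.

* **[CNS, ITW].** On a smooth strictly $(k-1)$-convex domain, let $f\in C^\infty(\overline\Omega)$ be positive. Then $\sigma_k^{1/k}(D^2u)=f$, $u|_{\partial\Omega}=0$, has a solution $u\in C^\infty(\overline\Omega)$ with $D^2u\in\Gamma_k$. Its $C^2$ norm is bounded in terms of $\Omega$ and $\|f\|_{C^2}$.
* **Savin [S].** Let $F(M,q,\tau,X)$ be nondecreasing in $M$, with $F(0,0,0,X)=0$. Suppose $F$ is $C^2$ and uniformly elliptic near $\{(0,0,0,X)\}$. Then viscosity solutions in $B_1$ with sufficiently small supremum norm are bounded in $C^{2,1/2}(B_{1/2})$. The constants depend only on $n$ and on these local bounds for $F$.

## 2. Flat solutions at a degenerate boundary

Write $X=(z,t)\in\mathbb R^{n-1}\times[0,\infty)$. We consider smooth operators
$$E(M,q,\tau,X)=M_{tt}+G(M,q,\tau,X),\qquad G\text{ independent of }M_{tt}, \tag{2.1}$$
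defined for $|M|,|q|,|\tau|\le\eta$. Put $E[U]=E(D^2U,DU,U,X)$. A continuous function $W$ is a *solution* if $E[\varphi]\le0$ (respectively $\ge0$) whenever $\varphi\in C^2$ touches $W$ from below (respectively above) at an interior point where $E[\varphi]$ is defined.

**Proposition 3.** Let $W_j$ solve $E_j=0$ on a fixed neighbourhood of $0$ in $\{t\ge0\}$, where $E_j$ has the form (2.1) with $\eta$ fixed. Assume:

1. the sequence $E_j$ is bounded in every $C^l$, and $E_j[0]\to0$ uniformly;
2. for a fixed $c>0$, $D_ME_j\ge ct^4I$ whenever $|\tau|+|q_z|+|M_{zz}|\le\eta t$;
3. $W_j=0$ on $\{t=0\}$, and $W_j\to0$ uniformly.

Then for each $l$ and all large $j$, $W_j$ is $C^l$ up to $\{t=0\}$ near $0$.

We drop the index $j$. After scaling, the neighbourhood contains $\{|z|\le1,\ 0\le t\le1\}$. Take a cutoff $\zeta(z)$ supported in $|z|<1$ and equal to $1$ on $|z|\le\frac12$. Replace $G$ by $\zeta G+(1-\zeta)\operatorname{tr}M_{zz}$ and extend periodically. Then $E$ is defined on the slabs $\Sigma_\delta=\mathbb T^{n-1}\times[0,\delta]$ and still satisfies assumptions 1 and 2. Put
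$$E^\varepsilon=E+\varepsilon\operatorname{tr}M_{zz},\qquad 0\le\varepsilon\le1.$$

Call $U$ *small* if $U|_{t=0}=0$ and $\|U\|_{C^4}\le2\eta'$, where $\eta'\ll\min(\eta,1)$ is fixed. For small $U$ we have $D_ME^\varepsilon[U]\ge ct^4I$. If $\varepsilon>0$, this matrix is also positive definite at $t=0$.

**Lemma 4.** Let $l\ge2n+8$ be even. Let $\mathcal B$ be the set of $U\in C^\infty(\Sigma_\delta)$ that vanish on $\partial\Sigma_\delta$ and satisfy $\|U\|_{C^{l/2+3}}\le\eta'$. Let $\mathcal E$ have the form (2.1), with $\|\mathcal E\|_{C^{l+1}}\le A$ and $D_M\mathcal E[U]>0$ for $U\in\mathcal B$. There are $\delta_*,C_*$, depending only on $n,l,A,\eta'$, such that for $\delta\le\delta_*$:

(a) $\|U\|_{H^l}\le C_*\|\mathcal E[U]-\mathcal E[0]\|_{H^l}$ for all $U\in\mathcal B$;

(b) if $\|\mathcal E[0]\|_{H^l}\le\delta^{2l}$, then $\mathcal E[U]=0$ for some $U\in\mathcal B$.

*Proof.* (a) Put $e=\mathcal E[U]-\mathcal E[0]$, $a=D_M\mathcal E[U]$ and $b=D_q\mathcal E[U]$. The symbol $\partial$ denotes derivatives in $z$ only. Set
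$$\mathcal N^2=\sum_{|\alpha|\le l}\int(\partial^\alpha U)^2,\qquad \mathcal D^2=\sum_{|\alpha|\le l}\int a(D\partial^\alpha U,D\partial^\alpha U).$$
Since $a^{tt}=1$, we can write $a=Y\otimes Y+a'$, where $Y=a^{ti}D_i$ and $a'\ge0$ involves only the $z$ directions. For $\varphi$ vanishing on $\partial\Sigma_\delta$,
$$\int\varphi^2=\int\varphi^2\,Yt=-\int t\,(2\varphi Y\varphi+\varphi^2\operatorname{div}Y).$$
Hence $\mathcal N\le C\delta\mathcal D$. Also $\|\partial^\beta U_t\|_{L^2}\le\mathcal D+C\mathcal N$ for $|\beta|<l$.

For $|\alpha|\le l$, the chain rule gives
$$\partial^\alpha e=a:D^2\partial^\alpha U+b\cdot D\partial^\alpha U+\sum_i\alpha_i\,\partial_ia:D^2\partial^{\alpha-e_i}U+R_\alpha,$$
$$|R_\alpha|\le C\sum_{|\beta|\le l}|\partial^\beta U|+C\sum_{|\beta|<l}|\partial^\beta U_t|.$$
Here we used that, in each product of derivatives of $U$, all factors but one have order at most $l/2+2$.

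A nonnegative $C^2$ function on the torus satisfies $|\partial f|\le C\sqrt f$. Apply this to $a'(\xi,\xi)$ and polarize in an eigenbasis of $a'$ at the given point. This gives $|\partial_ia'_{\beta\gamma}|^2\le C(a'_{\beta\beta}+a'_{\gamma\gamma})$, and hence Oleinik's inequality
$$|\partial_ia':N|^2\le C\operatorname{tr}(Na'N)\qquad\text{for symmetric }N.$$
Since $\partial_iY$ is tangential, it follows that $\|\partial_ia:D^2\partial^{\alpha-e_i}U\|_{L^2}\le C\mathcal D$.

Multiply the differentiated equation by $\partial^\alpha U$ and integrate by parts. As $a$ is bounded in $C^2$ and $b$ in $C^1$, we get
$$\mathcal D^2\le C\mathcal N\,(\mathcal N+\mathcal D+\|e\|_{H^l}).$$
Thus $\mathcal D\le\|e\|_{H^l}$ for small $\delta$. The remaining derivatives follow from $U_{tt}=e-(G[U]-G[0])$, by induction on the number of $t$-derivatives.

(b) Apply the continuity method to $\mathcal E[U]=(1-\theta)\mathcal E[0]$, $0\le\theta\le1$. Sobolev's inequality on cubes of side $\delta$ gives
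$$\|U\|_{C^{l-n}}\le C\delta^{-l}\|U\|_{H^l}. \tag{2.2}$$
By (a), every solution in $\mathcal B$ satisfies $\|U\|_{C^{l-n}}\le\eta'/2$. Closedness follows from this bound and Schauder theory. Openness holds because $\cos(t/\delta)$ is a positive strict supersolution of the linearized operator, which is therefore invertible. ∎

**Lemma 5.** Let $\delta$ be small and $t(X_0)\ge\delta/4$. Let $U$ be small, with $E^\varepsilon[U]=0$ in $B=B_{\delta^2}(X_0)$. Let $W$ be either a solution of $E^\varepsilon=0$ in $B$ with $|W-U|\le\delta^{31}$, or a classical solution with $\|W-U\|_{C^3(B)}\le\delta^{31}$. Then $U$ and $W$ are smooth near $X_0$, and
$$|D^\alpha U(X_0)|\le C_\alpha\delta^{-12|\alpha|},\qquad |D^\alpha(W-U)(X_0)|\le C_\alpha\delta^{-12|\alpha|}\sup_B|W-U|.$$

*Proof.* Let $a_0=D_ME^\varepsilon[U](X_0)$, so that $c\delta^4I\le a_0\le CI$. Let $P$ be the quadratic Taylor polynomial of $U$ at $X_0$. Substitute
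$$X=X_0+\delta^{10}a_0^{1/2}\xi,\qquad U=P+\delta^{30}\tilde U(\xi),\qquad W=P+\delta^{30}\tilde W(\xi),$$
and divide the equation by $\delta^{10}$. For $|\xi|\le1$ and bounded jets, the new operator $\tilde E$ is bounded in every $C^l$, and $D_M\tilde E=I+O(\delta^2)$. Moreover $\tilde U$ is bounded in $C^4$.

It suffices to show that $\tilde W-\tilde U$ is bounded in $C^{2,1/2}(B_{1/2})$. It is then small in $C^2$, by interpolation. Schauder estimates for $\tilde U$, for $\tilde W$, and for the linear equation satisfied by their difference then give the lemma.

In the second case this bound is immediate. In the first, let $F_0=\tilde E[\tilde U+\cdot\,]$. With $\Lambda$ large and the lower order arguments fixed, define
$$F^-(M)=\max_{\|N\|\le1}\big[F_0(N)-\Lambda\lambda_{\max}(N-M)_+\big],$$
$$F^+(M)=\min_{\|N\|\le1}\big[F_0(N)+\Lambda\lambda_{\max}(M-N)_+\big].$$
Both functions are continuous and nondecreasing, and both equal $F_0$ for $\|M\|\le1$. If $F^-(M)>0$ and $N$ is a maximizer, then $N'=N-\lambda_{\max}(N-M)_+I$ satisfies $N'\le M$, $\|N'\|\le2$ and $F_0(N')>0$. The symmetric statement holds for $F^+$.

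Therefore $\tilde W-\tilde U$ is a viscosity solution for the operator $\max(F^-,0)+\min(F^+,0)$, multiplied by a cutoff in $(q,\tau)$. Since $|\tilde W-\tilde U|\le\delta$, Savin's theorem gives the bound. ∎

*Proof of Proposition 3.* Take $l\ge4n+10$ even, and put $L=l+2n+4$ and $J=100L$. Then $L/2+3\le l-n$. Fix a slab $\Sigma$ on which Lemma 4 applies to the operators $E^\varepsilon$, $\varepsilon>0$, at order $L$. Choose $\delta_0$ sufficiently small, and then $j$ sufficiently large. Put
$$\delta_i=2^{-i}\delta_0,\qquad \rho_i=\tfrac12-2\sum_{i'<i}\sqrt{\delta_{i'}}\ge\tfrac14.$$
For each $i$, and for $\varepsilon$ in a sequence tending to $0$, we construct $U_i^\varepsilon\in C^\infty(\Sigma)$ vanishing on $\partial\Sigma$ such that:

(i) $C_*^{-1}\|U_i^\varepsilon\|_{H^L}\le\|E^\varepsilon[U_i^\varepsilon]-E[0]\|_{H^L}\le2\delta_0-\delta_i$;

(ii) $E^\varepsilon[U_i^\varepsilon]=0$ on $\Sigma_{\delta_i}$;

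(iii) $U_i^\varepsilon\to U_i$ in $C^{l+3}$, and $|W-U_i|\le\delta_i^J$ on $\Sigma_{\delta_i}\cap\{|z|\le\rho_i\}$.

For $i=0$, this follows from Lemma 4 on $\Sigma$, because $E_j[0]\to0$ in every $C^l$ and $W_j\to0$. Assume it for $i$, and write $\delta=\delta_i$. Lemma 5 gives
$$|D^\alpha(W-U_i)|\le C_\alpha\delta^{J-12|\alpha|}\quad\text{on }\{\delta/4\le t\le7\delta/8,\ |z|\le\rho_i-\delta\}. \tag{2.3}$$

*Solving in a thinner slab.* Take a cutoff $\chi$ at scale $\delta$, supported in the set in (2.3) and equal to $1$ on $\{t=3\delta/4,\ |z|\le\rho_i-2\delta\}$. Put $B^\varepsilon=U_i^\varepsilon+\chi(W-U_i)$.

On $\Sigma_{3\delta/4}$, the operator $E^\varepsilon[B^\varepsilon+\cdot\,]$ is bounded in $C^{l+1}$ independently of $i$, and $\|E^\varepsilon[B^\varepsilon]\|_{H^l}\le C\delta^{J-12L}$. Lemma 4 at order $l$, together with (2.2), gives a smooth $V^\varepsilon$ on this slab with
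$$E^\varepsilon[V^\varepsilon]=0,\qquad V^\varepsilon=B^\varepsilon\text{ on }\partial\Sigma_{3\delta/4},\qquad \|V^\varepsilon-U_i^\varepsilon\|_{C^{l-n}}\le C\delta^{J-13L}.$$

*Gluing.* Let $\chi_1(t)$ be a cutoff at scale $\delta$, equal to $1$ for $t\le\delta/2$ and to $0$ for $t\ge5\delta/8$. Set
$$U_{i+1}^\varepsilon=U_i^\varepsilon+\chi_1(V^\varepsilon-U_i^\varepsilon).$$
Then (ii) holds for $i+1$. The difference $E^\varepsilon[U_{i+1}^\varepsilon]-E^\varepsilon[U_i^\varepsilon]$ is supported in $\delta/2\le t\le5\delta/8$. By Lemma 5 and the chain rule, its $H^L$ norm is at most $C\delta^{J-13L-12(3L+2)}\le\delta/2$. Also $\|U_{i+1}^\varepsilon\|_{C^{l-n}}\le C\delta_0\le\eta'$. Lemma 4(a) on $\Sigma$ now gives (i).

*Comparison with $W$.* Along a subsequence, $U_{i+1}^\varepsilon\to U_{i+1}$ in $C^{l+3}$ and $V^\varepsilon\to V$ in $C^4$. We have $E[V]=0$. Over $|z|\le\rho_i-2\delta$ we have $|W-V|\le\delta^3$, and $W=V$ on $t=0$ and on $t=3\delta/4$.

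Fix $|z^0|\le\rho_{i+1}$. On the cylinder $\{|z-z^0|\le\sqrt\delta,\ 0\le t\le3\delta/4\}$ put
$$\beta=\cos(t/\delta)\sum_{a=1}^{n-1}\cosh\big(c_1(z_a-z_a^0)/\delta\big),$$
with $c_1$ small and fixed. Suppose $\theta=\max (W-V)/\beta$ is positive. At an interior maximum point, $V+\theta\beta$ touches $W$ from above. At that point $\theta\beta\le\delta^3$, so the 2-jet of $\theta\beta$ is $O(\delta)$, and
$$E[V+\theta\beta]\le\theta\beta\,\delta^{-2}(-1+Cc_1+C\delta)<0.$$
This is impossible. So the maximum lies on the side of the cylinder, and $\theta\le Ce^{-c/\sqrt\delta}$. The same argument applies to $V-W$. Evaluating at $z=z^0$ proves (iii).

The layers in (2.3) cover $\{0<t\le\delta_0/2,\ |z|\le\frac18\}$. By (i) and (2.3), the derivatives of $W$ up to order $l$ are bounded there. Since $l$ is arbitrary, the proposition follows. ∎

## 3. One-sided estimates and proof of Theorem 1(b)

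It suffices to prove, at each boundary point under consideration and for each $l$, that $u$ is $C^l$ in some neighbourhood of that point.

**Approximation.** Let $\hat u$ be a regularized maximum of $u$ and $-2c+c'|x|^2$, where $0<c'\ll c$ and $\{u\ge-3c\}\subset O$. Then $\hat u$ is smooth in $\Omega$, $D^2\hat u\in\Gamma_k$, and $\hat u=u$ near $\partial\Omega$.

With $F=\sigma_k^{1/k}$, we have $F(D^2\hat u)\in C^{1,1}(\overline\Omega)$. Approximate this function uniformly by smooth positive functions $f_\varepsilon$ that are bounded in $C^2$. The solutions $u_\varepsilon$ of $F(D^2u_\varepsilon)=f_\varepsilon$ with zero boundary values are bounded in $C^2$. By comparison, they converge to $\hat u$, and the convergence is in $C^1$.

Let $L_\varepsilon=F^{ij}(D^2u_\varepsilon)\partial_{ij}$. Concavity and rotation invariance of $F$ give
$$L_\varepsilon(T^2u_\varepsilon)\ge T^2f_\varepsilon\ge-C$$
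for every Euclidean Killing field $T$. The solution $\varrho$ of $F(D^2\varrho)=1$, $\varrho|_{\partial\Omega}=0$, satisfies $L_\varepsilon\varrho\ge c\sum F^{ii}\ge c'$. So for affine $\ell$, the maximum principle gives
$$T^2u_\varepsilon\le\ell+A|x|^2\text{ on }\partial\Omega\ \Longrightarrow\ T^2u_\varepsilon\le\ell+A|x|^2+C_A\operatorname{dist}(x,\partial\Omega)\text{ in }\Omega. \tag{3.1}$$

**Coordinates.** Move a boundary point to $0$, so that locally $\Omega=\{x_n>\rho(x')\}$ with $\rho(0)=0$ and $D\rho(0)=0$. Put $t=x_n-\rho(x')$ and write
$$u=t\,\psi(x',t),\qquad u_\varepsilon=t\,\psi_\varepsilon(x',t).$$
The functions $\psi_\varepsilon$ are uniformly Lipschitz and converge uniformly to $\psi$. By Hopf's lemma, $\gamma:=-\psi(0)>0$. Put
$$\bar u=u+\gamma x_n,\qquad Q=\gamma D^2\rho(0)\in\Gamma_{k-1}.$$

**Lemma 6.** Near $0$ we have $D^2_{x'}\psi_\varepsilon\le CI$, uniformly in $\varepsilon$. The same bound therefore holds for $\psi$.

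*Proof.* Let $B=D^2\rho(0)$, and let $\xi$ be a unit tangent vector at $0$. The Killing field
$$T=\xi+(B\xi\cdot x')e_n-x_nB\xi$$
satisfies $Tt=O(|x|^2)$. So $T^2t$ is smooth and vanishes at $0$. On $\partial\Omega$,
$$T^2u_\varepsilon=\psi_\varepsilon T^2t+2\,Tt\,T\psi_\varepsilon=\psi_\varepsilon(0)\,D(T^2t)(0)\cdot x+O(|x|^2).$$
Apply (3.1) on the normal line $x'=0$. This gives
$$(u_\varepsilon)_{\xi\xi}+B(\xi,\xi)(u_\varepsilon)_n\le Cx_n.$$
If $Y$ is a smooth vector field tangent to $\partial\Omega$ with $Y(0)=\xi$, the left side equals $Y^2u_\varepsilon+O(x_n)$.

The estimate is uniform over boundary points. Hence $Y^2u_\varepsilon\le C_Y\operatorname{dist}(x,\partial\Omega)$ near $\partial\Omega$, for every smooth tangent field $Y$. Now take $Y=\xi\cdot\partial_{x'}$ in the coordinates $(x',t)$. ∎

Let $K\subset\mathbb R^{n-1}$ be the superdifferential of $\psi(\cdot,0)$ at $0$. It is nonempty, compact and convex. Semiconcavity gives
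$$\psi(x',0)=-\gamma+\min_{b\in K}b\cdot x'+o(|x'|). \tag{3.2}$$
It also shows that every limit point of $D_{x'}\psi_\varepsilon(x',t)$ as $(x',t,\varepsilon)\to0$ lies in $K$. The same holds for $D_{x'}\psi(x',t)$ with $t>0$.

For $b\in\mathbb R^{n-1}$ define
$$H_b=\begin{pmatrix}Q&b\\ b^T&c_b\end{pmatrix},\qquad\text{with }c_b\text{ chosen so that }\sigma_k(H_b)=0.$$
This determines $c_b$, since $\sigma_k$ is affine in the last entry with slope $\sigma_{k-1}(Q)>0$. For a large last entry the matrix lies in $\Gamma_k$, and it stays there as long as $\sigma_k>0$. Thus $H_b\in\overline\Gamma_k$. Moreover $H_b\in\Gamma_{k-1}$, because
$$(n-k+1)\sigma_{k-1}(H_b)=\operatorname{tr}D\sigma_k(H_b)\ge\sigma_{k-1}(Q)>0.$$

**Lemma 7.** Let $\xi=(\zeta,1)$, and let $b$ maximize $H_b(\xi,\xi)$ over $K$. Put $P(x)=\frac12H_b(x,x)$. Then
$$\bar u\le P+o(|x|^2).$$
If moreover $\operatorname{rank}H_b\ge k$, then for every $l$, $u$ is $C^l$ near $0$.

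*Proof.* On $\partial\Omega$ we have
$$D^2u_\varepsilon=\psi_\varepsilon D^2t+D\psi_\varepsilon\otimes Dt+Dt\otimes D\psi_\varepsilon.$$
So as $x\to0$ along $\partial\Omega$ and $\varepsilon\to0$, every limit point of $D^2u_\varepsilon(x)$ has the form $H_{b'}$ with $b'\in K$. Hence, for each $\theta>0$ and all small $\varepsilon$,
$$(u_\varepsilon)_{\xi\xi}\le H_b(\xi,\xi)+\theta+C_\theta|x|^2\quad\text{on }\partial\Omega.$$
By (3.1), $\limsup_{x\to0}u_{\xi\xi}\le P_{\xi\xi}$.

Let $U$ be any $C^1_{\rm loc}$ limit of $r^{-2}\bar u(rx)$ on the closed half-space, as $r\to0$. Then $U_{\xi\xi}\le P_{\xi\xi}$. On $\{x_n=0\}$ we have $U=P$, and $U_n\le P_n$ by (3.2). Integrating along $\xi$ gives $U\le P$. This proves the first claim.

Now let $\operatorname{rank}H_b\ge k$, and put $a=D\sigma_k(H_b)\ge0$. We claim $a>0$. Otherwise, deleting some eigenvalue of $H_b$ leaves a vector $\lambda'$ with $\sigma_{k-1}(\lambda')=\sigma_k(\lambda')=0$. The real-rooted polynomial $\prod(1+\lambda'_i\tau)$ then has two consecutive zero coefficients, so its degree is at most $k-2$. This contradicts the rank assumption.

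Gårding's inequality gives $a:D^2U\ge0=a:D^2P$. Since $U\le P$ and $U-P$ vanishes to first order at $0$, Hopf's lemma gives $U=P$.

Take $r_j\to0$ and put
$$U_j(x',t)=r_j^{-2}\,\bar u\big(r_jx',\,r_jt+\rho(r_jx')\big),\qquad W_j=(U_j-P)-(U_j-P)|_{t=0}.$$
Then $W_j\to0$. The operators in the equations for $W_j$ converge in $C^\infty$ to $\sigma_k(H_b+M)$. They are affine in $M_{tt}$, with coefficient near $\sigma_{k-1}(Q)$. Dividing by this coefficient gives operators of the form (2.1), uniformly elliptic for small jets.

A matrix near $H_b$ with $\sigma_k>0$ lies in $\Gamma_k$. So the monotonicity of $\sigma_k$ on $\Gamma_k$ shows that $W_j$ is a solution in the sense of Section 2. Proposition 3 now applies. ∎

Since $\operatorname{rank}H_b\ge\operatorname{rank}Q$, Lemma 7 proves Theorem 1(b).

## 4. Proof of Theorem 1(a)

Let $k=2$. By part (b), we may assume $\operatorname{rank}Q=1$. After rotating and multiplying $u$ by a constant, $Q=e_1\otimes e_1$.

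Suppose $K\not\subset\mathbb Re_1$. Choose $e\perp e_1$ with $\max_Kb\cdot e>0$, and take $\zeta$ to be a large multiple of $e$ in Lemma 7. The maximizer has $b\cdot e>0$. Then $\operatorname{rank}H_b\ge2$, and we are done.

So assume $K=[b_0,b_1]e_1$. Taking $\zeta$ to be a large negative multiple of $e_1$ gives
$$\bar u\le\tfrac12(x_1+b_0x_n)^2+o(|x|^2). \tag{4.1}$$

### 4.1. Scaling and the partial Legendre transform

From now on, $x$ denotes the scalar $x_1+b_0t$. Put $y'=(x_2,\dots,x_{n-1})$, $y=(y',t)$ and $X=(x,y)$. Let $\Phi$ be the map from $X$ to the Euclidean coordinates, and put
$$v=\bar u\circ\Phi=\gamma\rho+t(\psi+\gamma).$$
As $X\to0$,
$$v_x=x+t(\psi_{x_1}-b_0)+O(|X|^2),\qquad -o(1)\le\psi_{x_1}-b_0\le C, \tag{4.2}$$
$$v_t(x,y',0)=o(|X|)\quad\text{for }x\ge0, \tag{4.3}$$
$$D^2_{y'}v\le C|X|I,\qquad D^2_{(x,t)}v\ge-C|X|I. \tag{4.4}$$
The first two follow from (3.2) and the remarks after it. The first half of (4.4) follows from Lemma 6. For the second half, note that a matrix in $\Gamma_2$ has positive trace on every hyperplane. So for unit $e\in\operatorname{span}(e_1,e_n)$,
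$$u_{ee}\ge-\sum_{i=2}^{n-1}u_{ii}\ge-C|X|.$$
Here we pass between $u$ and $v$ using $D^2v=D\Phi(0)^TD^2u\,D\Phi(0)+O(|X|)$.

For a small fixed $c_0$, put $m^0(y)=\min_{|x|\le c_0}v(x,y)$. By (4.2), minimizers satisfy $|x|\le C|y|$. By (4.1), $m^0\le o(|y|^2)$. Expanding $v$ in $(x,t)$ about $(0,y',0)$ and using (4.2)–(4.4) gives $v\ge-o(|X|^2)$. Thus $m^0=o(|y|^2)$.

Put $\mathcal C_r=\{|y'|\le r,\ 0\le t\le r\}$, $a=n(1+b_0^2)$ and $R=3\sqrt a+5$. Define
$$N(r)=r^3+\sup_{\mathcal C_r}|m^0|=o(r^2).$$
There are $r_j\to0$ with $N(Rr_j)\le R^4N(r_j)$, since otherwise $N(r)=O(r^4)$. After passing to a subsequence,
$$\mu_j:=N(r_j)/r_j^2\to0,\qquad \nu_j:=r_j/\mu_j\to\nu\in[0,1].$$
Note that $r_j=o(\nu_j)$. Choose $R'$ large, then $\Lambda$ large, and define for $y\in\mathcal C_R$
$$U_j(X)=\frac{v(r_jX)}{N(r_j)},\qquad \hat U_j=U_j+\tfrac12\Lambda\nu_jx^2,\qquad m_j(p,y)=\min_{|x|\le R'}\big(\hat U_j(x,y)-px\big).$$
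Below, $p$ ranges over an arbitrary fixed bounded set and $j$ is large.

By (4.4), $\partial_{xx}\hat U_j>0$. By (4.2), the minimizer is interior and satisfies $-x=t(\psi_{x_1}-b_0)+o(1)$. So $m_j$ is $C^1$ up to $t=0$ and smooth for $t>0$, with $\partial_pm_j=-x$ and $D_ym_j=D_yU_j$.

Put $g_j=m_j|_{t=0}$ and $w_j=m_j-g_j$. We record five properties.

* **(A)** $g_j\to g$ in $C^\infty$, where $g=g(y')$ is a polynomial with $g(0)=0$, and $g\equiv0$ if $\nu=0$. Also $D^2_{y'}g_j=O(\nu_j)$ and $\partial_{pp}g_j<0$.
* **(B)** $\partial_tm_j(p,0)\to0$ for $p\ge0$.
* **(C)** $|w_j(0,y)|\le C_1$ and $-o(1)\le\partial_pw_j\le C_1t+o(1)$. The constant $C_1$ does not depend on the range of $p$.
* **(D)** $\partial_{tt}m_j\ge-\Lambda\nu_j$ and $D^2_{y'}m_j\le\Lambda\nu_jI$.
* **(E)** If $\nu=0$, then $\sup_{\mathcal C_1}|m_j(0,\cdot)|\to1$.

To prove (A), write
$$\hat U_j(x,y',0)=\frac{x^2}{2\mu_j}+\nu_j\vartheta_j(x,y'),$$
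where $\vartheta_j$ converges in $C^\infty$ to a polynomial and vanishes to first order at $0$. The minimizer is $\mu_j\tilde x$, where $\tilde x+\nu_j\partial_x\vartheta_j(\mu_j\tilde x,y')=p$. Thus $\tilde x(p,y')$ is bounded in $C^\infty$, and (A) follows from
$$g_j=\mu_j(\tfrac12\tilde x^2-p\tilde x)+\nu_j\vartheta_j,\qquad D_{y'}g_j=\nu_jD_{y'}\vartheta_j,\qquad \partial_pg_j=-\mu_j\tilde x.$$

At $y'=0$ we have $\tilde x=p(1+o(1))$. So $\partial_tm_j(p,0)=v_t(r_j\mu_j\tilde x,0,0)/(r_j\mu_j)$, and (4.3) gives (B).

Properties (C) and (E) follow from the formula for the minimizer, the choice of $r_j$, and
$$m_j(0,y)=m^0(r_jy)/N(r_j)+O(\nu_j).$$
Finally, (D) follows from (4.4). Indeed, minimizing in $x$ preserves concavity in $y'$, and turns joint convexity in $(x,t)$ into convexity in $t$.

### 4.2. The transformed equation

Let $\Phi_j=\Phi(r_j\,\cdot)/r_j$. In this subsection, norms, traces and $\sigma_2$ refer to the metric pulled back by $\Phi_j$. This metric converges in $C^\infty$ to $(dx-b_0dt)^2+|dy'|^2+dt^2$, and its Christoffel symbols $\Theta_j$ are $O(r_j)$.

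The covariant Hessian $H=D^2U_j-\Theta_j\cdot DU_j$ lies in $\Gamma_2$ and satisfies
$$\sigma_2(H)=f_j:=\nu_j^2\,\omega(r_j\Phi_j)\,\ell_j^2,\qquad \ell_j:=-u/r_j=\gamma\Phi_j^n(X)-\mu_jr_jU_j.$$
We express $x$, $U_j$ and $DU_j$ through the 1-jet of $m=m_j$:
$$x=-m_p,\qquad U_j=m+px-\tfrac12\Lambda\nu_jx^2,\qquad DU_j=(p-\Lambda\nu_jx,\,D_ym).$$
As a function of this jet, $\ell_j=\gamma t+O(r_j)$ in $C^\infty$. Put
$$V=-m_{pp},\qquad \theta=dx+m_{py}\cdot dy,\qquad S=D_y^2m-\Lambda\nu_j\,dx^2-\Theta_j\cdot DU_j.$$
Then $H=V^{-1}\theta\otimes\theta+S$. With $T(S)=(\operatorname{tr}S)I-S$, the equation $V(\sigma_2(H)-f_j)=0$ becomes
$$\mathcal F_j[m]:=T(S)(\theta,\theta)+V\big(\sigma_2(S)-f_j\big)=0. \tag{4.5}$$

This expression is smooth for all real $V$. On bounded sets of jets it converges in $C^\infty$ to an operator $\mathcal F$ that depends only on $D^2m$ and $t$. For functions of $y$ alone,
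$$\mathcal F[\varphi]=\mathcal L\varphi:=\varphi_{tt}+(1+b_0^2)\Delta_{y'}\varphi.$$
Call a 2-jet *tame* if $\varkappa:=|\theta|^2+V\operatorname{tr}S>0$. For $V\ne0$ we have $\varkappa=V\sigma_1(H)$.

**Lemma 8.** The function $m_j$ is a viscosity solution of (4.5) with respect to tame test functions.

*Proof.* Fix an interior point and the 1-jet of $m_j$ there. Regard $V$, $H$ and $\mathcal F_j$ as functions of the Hessian $N$, and let $M=D^2m_j$. Up to a term independent of $N$, the quadratic form $H(N)$ at $(\dot x,\dot y)$ is the critical value of
$$\dot p\mapsto N\big((\dot p,\dot y),(\dot p,\dot y)\big)+2\dot p\dot x.$$
This value is a maximum if $V>0$ and a minimum if $V<0$. So $H$ is monotone in $N$ on each of $\{V>0\}$ and $\{V<0\}$.

Let $N\le M$ be tame. Then $V(N)\ge V(M)>0$. If $\mathcal F_j(N)>0$, then $H(N)\in\Gamma_2$, and so $\sigma_2(H(M))\ge\sigma_2(H(N))>f_j$. This is false.

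Let $N\ge M$ be tame. By perturbation we may assume $V(N)\ne0$. If $V(N)>0$, monotonicity gives $\mathcal F_j(N)\ge0$. Suppose $V(N)<0$ and $\mathcal F_j(N)<0$. For small $\epsilon>0$, the matrix $N'=N+\epsilon|dy|^2$ is tame and has the same two properties. Thus $-H(N')\in\Gamma_2$ and $\sigma_2(H(N'))>f_j$.

Let $M_0$ be the point of the segment from $M$ to $N$ where $V=0$. Before $M_0$, monotonicity gives $\mathcal F_j\ge0$. After $M_0$, comparison with $N'$ gives $\mathcal F_j(\,\cdot+\epsilon|dy|^2)<0$. Hence
$$\mathcal F_j(M_0+\epsilon|dy|^2)\le0\le\mathcal F_j(M_0).$$
But the left side exceeds the right side by $\epsilon\,T(|dy|^2)(\theta,\theta)>0$, a contradiction. ∎

**Lemma 9.** For each bounded set of 2-jets there are $c,C>0$ with the following property. If $|V|\le c$, then the jet is tame and $\partial\mathcal F_j/\partial m_{tt}\ge c$. If also $\mathcal F_j=0$, then
$$D_M\mathcal F_j\ge c\Big(f_j+\big(|D_y^2m|-C\nu_j\big)_+^2\Big)I. \tag{4.6}$$
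The same holds for $\mathcal F$, with $\nu$ in place of $\nu_j$ and $\nu^2\omega(0)\gamma^2t^2$ in place of $f_j$.

*Proof.* Let $\xi=\xi_0\,dp+\xi'$, with $\xi'$ in the span of $dy$. Differentiating (4.5) gives
$$D_M\mathcal F_j(\xi,\xi)=|\theta\wedge\xi'|^2+V\,T(S)(\xi',\xi')+2\xi_0T(S)(\theta,\xi')+\xi_0^2\big(f_j-\sigma_2(S)\big).$$
We have $|\theta\wedge\xi'|\ge c|\xi'|$. So for $V$ small and a large constant $C_2$, this expression is at least $c|\xi|^2$ whenever $|\xi'|\ge C_2|\xi_0|$. This includes $\xi=dt$. Tameness is clear.

Now let $|\xi'|<C_2|\xi_0|$ and $\mathcal F_j=0$. We can solve $\mathcal F_j=0$ for $m_{tt}$, so by continuity we may assume $V\ne0$. The expression above then equals $V\,T(H)(\hat\xi,\hat\xi)$, where $\hat\xi=\xi_0\theta/V+\xi'$. For unit $e$ we have the identity
$$2\sigma_1(H)\,T(H)(e,e)=2\sigma_2(H)+|H-\sigma_1(H)\,e\otimes e|^2.$$
With $e=\hat\xi/|\hat\xi|$, it gives
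$$D_M\mathcal F_j(\xi,\xi)=\varkappa^{-1}|V\hat\xi|^2\big(f_j+\tfrac12|H-\sigma_1(H)\,e\otimes e|^2\big).$$
Here $|V\hat\xi|\ge c|\xi|$ for small $V$.

The matrix $e\otimes e$ has rank one, and $|H|\le C/|V|$. So for any two $y$-indices $\alpha,\beta$,
$$C\,|H-\sigma_1(H)\,e\otimes e|\ge\big|V(H_{xx}H_{\alpha\beta}-H_{x\alpha}H_{x\beta})\big|=|m_{\alpha\beta}+O(\nu_j)|.$$
The last equality uses $S=D_y^2m+O(\nu_j)$. This proves (4.6). ∎

### 4.3. Compactness

Let $D\subset\mathcal C_R$ be a closed cylinder with base in $\{t=0\}$. Write $\partial'D$ for the union of its closed top and side.

**Lemma 10.** Let $\varphi\in C^2(D)$ satisfy $\mathcal L(g+\varphi)>0$ on $D$ and $\varphi\le0$ on the base. There is $A$, depending on $\varphi$ only through $D^2\varphi$, with the following property. Suppose that for some $p_0$, some $\epsilon>0$ and all large $j$,
$$w_j(p_0-C_1At,\,y)\ge\varphi(y)+\epsilon\quad\text{on }\partial'D.$$
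Then $w_j(p_0,\cdot)\ge\varphi$ on $D$ for all large $j$.

*Proof.* On $[p_0-P,p_0+P]\times D$, consider
$$\Xi=w_j-\varphi+\frac{(p-p_0)^2}{2A}.$$
Over the base, $\Xi\ge0$. By (C), $\Xi>0$ on $|p-p_0|=P$ if $P$ is large. Also by (C),
$$w_j(p,y)+\frac{(p-p_0)^2}{2A}\ge w_j(p_0-C_1At,y)-o(1).$$
For $p\ge p_0-C_1At$ this uses the lower bound on $\partial_pw_j$. For smaller $p$, the left side has $p$-derivative at most $o(1)$. So $\Xi\ge0$ over $\partial'D$.

At a negative minimum of $\Xi$, the function $g_j+\varphi-(p-p_0)^2/(2A)$, plus a bounded constant, would touch $m_j$ from below at an interior point. For $A$ large and then $j$ large, this test function is tame and satisfies
$$\mathcal F_j=\mathcal L(g+\varphi)+O(1/A)+o(1)>0.$$
This contradicts Lemma 8. ∎

Note that $\mathcal L(at^2-|y'|^2)>0$. For $|y_0'|\le R-1$, apply Lemma 10 on $\{|y'-y_0'|\le1,\ 0\le t\le1\}$ with
$$\varphi=M_0(at^2-|y'-y_0'|^2)-M_1t.$$
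First choose $M_0>C_1+1$ so that $\mathcal L(g+\varphi)>0$. This fixes $A$. By (C),
$$w_j(p_0-C_1At,y)\ge-C_1-C_1(|p_0|+C_1A)\,t-o(1),$$
so the hypothesis of the lemma holds for large $M_1$. We obtain $w_j(p_0,y_0',t)\ge-M_1t$. All choices are uniform for $(p_0,y_0')$ in a compact set.

Together with (C) and (D), this shows that the $m_j$ are locally uniformly Lipschitz on $\mathbb R\times\mathcal C_{R-2}$. Along a subsequence, $m_j\to m=g+w$ locally uniformly.

The limit is nondecreasing in $p$, and it solves $\mathcal F=0$ with respect to tame test functions. By (B), (C) and (D),
$$w(p,y)\ge-C_1,\qquad m(p,0,t)\ge-\tfrac12\Lambda\nu t^2\qquad\text{for }p\ge0. \tag{4.7}$$
Lemma 10 with $p_0$ large, combined with (B), gives the following principle.

> **(∗)** Let $D\subset\mathcal C_{R-2}$ contain $0$, and let $\varphi$ be as in Lemma 10 with $\varphi(0)=0$. If $\varphi<w(p_1,\cdot)$ on $\partial'D$ for some $p_1$, then $\varphi_t(0)\le0$.

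### 4.4. The limit does not depend on $p$

**Step 1: the limit as $p\to\infty$.** Suppose that $\sup_{|y'|\le3}w(p,y',3)\to\infty$ as $p\to\infty$. By semiconcavity in $y'$ and the lower bound in (4.7), $w(p,y',3)\to\infty$ uniformly for $|y'|\le R-3$. Take
$$D=\{|y'|\le R-3,\ 0\le t\le3\},\qquad\varphi=t+M(at^2-|y'|^2).$$
For large $M$ we have $\mathcal L(g+\varphi)>0$. Since $(R-3)^2>9a$, we also have $\varphi<-C_1$ on the side of $D$. Then (∗) gives $\varphi_t(0)\le0$, which is false.

So, by (D), the functions $m(p,\cdot)$ with $p\ge0$ are uniformly bounded on $\mathcal C_3$. Since $w(p,\cdot)\ge w(0,\cdot)\ge-Ct$, they are uniformly Lipschitz on $\mathcal C_2$. As $p\to\infty$, they increase uniformly to a function $h(y)$.

The operator $\mathcal F$ is invariant under translations in $p$. Hence $\mathcal Lh=0$, with $h=g$ on the base, and $h$ is smooth up to the base.

Apply (∗) on $\mathcal C_1$ to $\varphi=h-g+\epsilon\big(at^2-|y'|^2-(a+1)t\big)$, and let $\epsilon\to0$. This gives $h_t(0)\le0$. With (4.7), we conclude that $h_t(0)=0$ and
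$$d:=h-m\ge0,\qquad d(p,0,t)\le Ct^2\quad\text{for }p\ge0. \tag{4.8}$$

Let $L_h$ be the linearization of $\mathcal F$ at $h$. It has no lower order terms. If $L_h\chi>0$ on a compact set, then for small $\epsilon>0$ the function $h-\epsilon\chi$ is tame and $\mathcal F[h-\epsilon\chi]<0$. Therefore
$$d-\epsilon\chi\ \text{ has no interior minimum on that set.} \tag{4.9}$$

**Step 2: if $\nu=0$, then $h\not\equiv0$.** Suppose $\nu=0$ and $h\equiv0$. Then $L_h=\mathcal L$, and (4.7) gives $d(p,0,t)=0$ for $p\ge0$.

By (E) and continuity, there are $p_0>0$ and a small closed ball $B$ in the interior of $\mathcal C_2$ on which $d(p_0,\cdot)>0$. We may assume that $y_1=(0,1)\notin B$. By monotonicity in $p$, $d\ge c>0$ on $[0,p_0]\times B$.

Take a smooth domain $D_0$, compactly contained in the interior of $\mathcal C_2$, that contains $B$ and $y_1$. Consider the $\mathcal L$-harmonic function on $D_0\setminus B$ equal to $1$ on $\partial B$ and to $0$ on $\partial D_0$. A small perturbation $\chi_0$ of it satisfies
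$$\mathcal L\chi_0>0,\qquad\chi_0\le0\text{ on }\partial D_0,\qquad\chi_0(y_1)>0.$$
Apply (4.9) on $[0,p_0]\times\overline{D_0\setminus B}$ with $\chi=\chi_0-M(p-p_0/2)^2$ and $M$ large. We get $d(p_0/2,y_1)>0$, a contradiction.

**Step 3: three cases.** If $\nu=0$, then $h$ is concave in $y'$ and vanishes on the base. Each tangential derivative $-h_{y_iy_i}$ is then nonnegative and $\mathcal L$-harmonic, and vanishes on the base. If all of these vanish identically, then $D^2_{y'}h=0$ and $h_{tt}=0$.

By Hopf's lemma, Step 2 and $h_t(0)=0$, one of the following holds.

* **(I)** $\nu>0$.
* **(II)** $\nu=0$, and for some tangential index $i$, $h_{y_iy_i}<0$ for $t>0$ and $h_{y_iy_i}\le-c_2t$ near $0$.
* **(III)** $\nu=0$ and $h=t\,(\beta\cdot y')$ for some vector $\beta\ne0$.

In each case, Lemma 9 shows that $L_h$ is elliptic for $t>0$. Its coefficient of $\partial_{tt}$ is positive up to $t=0$.

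**Step 4: $m\equiv h$.** Hopf's proof of the strong maximum principle uses only property (4.9). So either $d\equiv0$, or $d>0$ throughout the interior.

Suppose $d>0$ in the interior. Put $z=(p,y')$ and $\chi=t+Mt^2-|z|^2$ on $\{|z|\le1,\ 0\le t\le1\}$. For large $M$ we have $L_h\chi>0$. The part of the boundary of this cylinder where $\chi>0$ stays away from $t=0$. So (4.9) gives $d\ge\epsilon\chi$ for small $\epsilon$. In particular $d(0,0,t)\ge\epsilon t$, which contradicts (4.8). Thus $m\equiv h$.

### 4.5. Conclusion

Put $B_j=g_j+h-g$ and $W_j=m_j-B_j$. Then $W_j=0$ on $t=0$, and $W_j\to0$ uniformly near the origin of the $(z,t)$ half-space.

The operator $\mathcal F_j$ is affine in $m_{tt}$. Let $E_j(M,q,\tau,\cdot)$ be $\mathcal F_j/(\partial\mathcal F_j/\partial m_{tt})$, evaluated at the 2-jet of $B_j$ plus $(M,q,\tau)$. If $\eta$ is small and $j$ is large, $V$ is small on all these jets.

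By Lemmas 8 and 9, $E_j$ has the form (2.1) and $W_j$ is a solution. The $E_j$ are bounded in every $C^l$, and $E_j[0]\to0$ because $\mathcal F[h]=0$.

It remains to check assumption 2 of Proposition 3. Let $|\tau|+|q_z|+|M_{zz}|\le\eta t$. The matrix $D_ME_j$ does not depend on $M_{tt}$. So we may adjust this entry, within a bounded range, to make $\mathcal F_j=0$, and then use (4.6).

The function $\ell_j$ depends only on $(m,m_p,p,y)$. These arguments differ by $O(t)$ from those of $m_j$ at $(z,0)$, where $\ell_j=0$. Hence $\ell_j=\gamma t+O(r_jt)$, and
$$f_j\ge c\,\nu_j^2t^2.$$

* In case (I), this gives $D_ME_j\ge ct^2I$.
* In case (II), property (A) gives $|m_{y_iy_i}|\ge c_2t/2-C\nu_j$ if $\eta\le c_2/2$. Therefore
$$D_ME_j\ge c\big(\nu_j^2t^2+(c_2t/2-C\nu_j)_+^2\big)I\ge c't^4I.$$
* In case (III), $|D_{y'}m_t|\ge|\beta|/2$ for small $\eta$, and $\nu_j\to0$. So $D_ME_j\ge cI$.

Proposition 3 now shows that, for each $l$ and large $j$, $m_j$ is $C^l$ up to the boundary near $0$.

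By (A), $\partial_{pp}m_j(0)<0$. So $(p,y)\mapsto(-\partial_pm_j,y)$ is a $C^{l-1}$ diffeomorphism between half-neighbourhoods of $0$. Under this map, $D\hat U_j=(p,D_ym_j)$. Hence $\hat U_j$, and therefore $u$, is $C^l$ near the chosen boundary point. The point and $l$ were arbitrary, so Theorem 1(a) follows. ∎

Corollary 2 follows by applying Theorem 1 to $\varphi_1$, with $\omega=\lambda^k|x|^{2sk}$ in the original coordinates.
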